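\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\f}{\frac}

\begin{document}
\title{Two roots of the entropy diameter as the consequence of molecular rotation and critical fluctuations: exact results for a lattice fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy diameter of water and other molecular liquids changes its sign twice along the binodal. The existing model equations of state give the upper root only after a fluctuation shift is added by hand. In this paper both roots are derived from a microscopic Hamiltonian. We consider a lattice fluid of rigid polar molecules, for which the averaging over rotations leads exactly to an argon-like potential. The roots appear when the heat capacity of a free molecule exceeds a sharp threshold. For the planar fluid we prove, at any strength of the directional bonds, that there are no roots below the threshold and exactly two above it. In three dimensions we obtain an upper bound for the diameter on the whole binodal. Together with the known critical parameters of the Ising model, it shows that for moderate bonds the rotation of a nonlinear molecule is sufficient to produce both roots. We also show that no averaged attraction in the van der Waals equation gives the observed sign of the diameter near the critical point. The isotopic shift of the roots is discussed.
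\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
The diameter of the binodal in terms of the entropy per molecule,
\begin{equation}\label{sd_def}
S_d(t)=\f{S_l+S_g}{2}-S_c\,,\qquad t=T/T_c\,,
\end{equation}
is much more sensitive to the molecular structure than the density diameter (we put $k_B=1$). For water it is positive near the critical point, turns negative at $t_u=0.77$ and becomes positive again at $t_l=0.49$ \cite{km}. Other liquids with non-spherical molecules behave in the same way, while argon does not \cite{km,bkm}.

Kulinskii and Malomuzh \cite{km} connected this behavior with the rotation of molecules. They argued that the rotation reduces the interaction to an averaged argon-like potential (see also \cite{lmm}) and makes $S_d$ non-monotone. Their mean field equation of state (EOS) with a fitted soft core reproduces the lower root. The upper root was attributed to critical fluctuations and was obtained by shifting the calculated curve. The same procedure was applied to many liquids in \cite{bkm}, where the need for a rigorous statistical theory was pointed out.

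Other works treat separate parts of the problem. The singular terms of $S_d$ at $t\to1$ were studied in \cite{km_diam,bkm_ujp,sushko}. The connection between the ideal gas heat capacity and the shape of the $T$--$S$ binodal is used in semiempirical correlations \cite{white}. The density binodal and the vapor pressure of fluids were mapped onto those of the lattice gas, including the Onsager solution, in \cite{iso,shev}. As far as we know, the two roots have not been obtained from one partition function, and their number has not been established in any model with critical fluctuations.

Here we do this for a lattice fluid of rotating polar molecules, without the mean field approximation and without a shift. In Sections~\ref{sec_model} and \ref{sec_diam} we perform the orientational averaging exactly and show that the roots are governed by a threshold value $c_0$ of the ideal gas heat capacity $c$. In Section~\ref{sec_2d} we prove that the planar fluid has exactly two roots for $c>c_0$. This proof uses only the exact solution of the Ising model. In Section~\ref{sec_3d} we show that in three dimensions $c_0<3$ for moderate bonds, so that rigid nonlinear molecules have both roots. There we take as input the accepted critical exponents and three critical constants of the Ising model, which are known numerically. Section~\ref{sec_comp} deals with the van der Waals EOS and the isotopic effect.

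\section{The rotation of molecules and the averaged potential}\label{sec_model}
In this Section we introduce the model and eliminate the orientations. Each site of the square ($d=2$) or simple cubic ($d=3$) lattice with free boundaries is empty or holds one rigid molecule. The polar axis $\mathbf{a}_i$ of a molecule runs over the whole unit sphere and divides the molecule into donor and acceptor hemispheres. Nearest neighbors interact by the potential
\begin{equation}\label{potential}
U_{12}=-\varepsilon+J\,\mathrm{sgn}(\mathbf{a}_1\cdot\mathbf{r}_{12})\,\mathrm{sgn}(\mathbf{a}_2\cdot\mathbf{r}_{21})\,,\qquad \varepsilon,J\ge0\,,\quad \varepsilon+J>0\,.
\end{equation}
The first term is the dispersive attraction. The second is a patch potential of the Kern--Frenkel type \cite{kern} and favors donor--acceptor contacts. The kinetic energy and the classical internal modes give the factor $\mathrm{const}\cdot T^{c}$ per molecule. For $d=3$ we have $c=3/2$ for atoms and $c=3$ for rigid nonlinear molecules.

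The energy depends on $\mathbf{a}_i$ only through the signs of its Cartesian components. For a uniformly distributed axis these signs are independent and equiprobable. A bond parallel to a given lattice direction involves only the components along this direction. Hence, at fixed positions of the molecules, the orientational integral splits into open Ising chains, one for each unbroken row of molecules. (Similar chains are known for off-center ions in perovskites \cite{comes}.) An open chain gives the factor $\cosh(J/T)$ per bond. Therefore a configuration with $N_{11}$ pairs of neighboring molecules has exactly the weight $e^{\Lambda N_{11}}$, where
\begin{equation}\label{Lambda}
\Lambda=\f{\varepsilon}{T}+\ln\cosh j\,,\qquad j=\f{J}{T}\,.
\end{equation}
Thus at all densities and temperatures the fluid is equivalent to spherical particles with the averaged potential $-T\Lambda$. For $J\ll T$ its polar part has the Keesom form $-J^2/2T$. A reduction of this kind is known for the model of water by Sastry et al.\ \cite{sastry}, where the bonding arms of a molecule are independent by assumption. In Eq.~\eqref{potential} the molecule is rigid.

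For the tetrahedral geometry of water the averaging is not exact, but its error can be bounded with the help of Nagle's expansion \cite{nagle}. Take the periodic diamond lattice. Give each molecule the six states with two donor ($s=1$) and two acceptor ($s=-1$) arms, and each contact the energy $-\varepsilon+Jss'$. The weight of a contact is $e^{\Lambda}(1-ss'\tanh j)$. The averages of products of one, two, three and four different arms of a molecule are $0$, $-1/3$, $0$ and $1$. Expanding the product over contacts, we get the weight
\[
e^{\Lambda N_{11}}\sum_{\Gamma}(\tanh j)^{|\Gamma|}\,3^{-n_2(\Gamma)}\,.
\]
Here $\Gamma$ runs over the sets of contacts with even degree at every site, and $n_i$ is the number of sites of degree $i$. The signs cancel since $|\Gamma|=n_2+2n_4$. So the sum is at least 1 and does not exceed its value for the filled lattice at $j=\infty$. The latter is $2W/3$ per site, where $\ln W$ is the residual entropy of ice, $W\approx1.507$ \cite{nagle}. Let $p$ denote the pressure in units of $T$ per site volume. Then
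\begin{equation}\label{tetra}
0\le p-p^{(av)}\le\ln(2W/3)\approx0.005
\end{equation}
at any temperature, chemical potential and bond strength, where $p^{(av)}$ corresponds to the averaged potential. Below we work with the model \eqref{potential}, for which the error is absent.

\section{The entropy diameter and the threshold heat capacity}\label{sec_diam}
Now we express $S_d$ through the characteristics of the Ising model. Put $y=\ln(1/t)$, denote $d/dy$ by a dot and introduce
\begin{equation}\label{Egh}
E=\dot\Lambda\,,\qquad g=E-\Lambda=j\tanh j-\ln\cosh j\,,\qquad h=\dot g=\f{j^2}{\cosh^2j}\,.
\end{equation}
Here $-TE$ is the mean energy of a bond, and $g$ is the loss of the rotational entropy per bond, $0\le g<\ln2$.

The lattice gas with the bond weight $e^\Lambda$ is the Ising model with the coupling $\Lambda/4$ \cite{leeyang}. Let $\nu=\mu/T+c\ln T+\mathrm{const}$ be the logarithm of the activity. The phases coexist at $\nu=-d\Lambda$, $\Lambda>\Lambda_c$, and have the densities $n_{l,g}=(1\pm m)/2$, where $m(\Lambda)$ is the spontaneous magnetization. Let $e(\Lambda)$ be the mean product of neighboring spins. In both phases there are $d(1-e)/2$ molecule--hole pairs per site, and at coexistence each pair has the weight $\exp(-\Lambda/2)$. Hence
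\begin{equation}\label{dp}
\f{dp}{d\Lambda}=-\f{d}{4}(1-e)\,,\qquad \f{N_{11}}{N}=d-\f{d(1-e)}{4n}\,,
\end{equation}
where $N$ is the number of molecules, and $p\to0$ at $\Lambda\to\infty$. The entropy per molecule is $S=c-EN_{11}/N+p/n-\mu/T$. It follows that
\begin{equation}\label{slg}
S_{l,g}=\mathrm{const}+c\ln T-d\,g+\f{Q}{1\pm m}\,,\qquad Q=2p+\f{d}{2}E(1-e)>0\,.
\end{equation}
Thus
\begin{equation}\label{sd}
S_d=G-G_c-c\,y\,,\qquad G=\f{Q}{1-m^2}-d\,g=Z+\f{d}{2}\left(\Lambda-g-E\delta\right)\,,
\end{equation}
where
\begin{equation}\label{Zdelta}
Z=\f{2p}{1-m^2}\,,\qquad \delta=\f{e-m^2}{1-m^2}
\end{equation}
depend on $\Lambda$ only. The quantity $\delta$ is the correlation coefficient of the occupation numbers of neighboring sites. It is convenient to write Eq.~\eqref{sd} as
\begin{equation}\label{C}
S_d=\left[\,C(t)-c\,\right]\ln\f1t\,,\qquad C(t)=\f{G-G_c}{y}\,.
\end{equation}
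The function $C(t)$ does not depend on $c$. It is continuous on $0<t<1$, since $m$ and $e$ are continuous \cite{raoufi}.

Let us consider the ends of this interval. For $\tau=1-t\to0$ we have $m\simeq B_0\tau^{\beta}$. In the planar case $\beta=1/8$ and $e-e_c=O(\tau\ln\tau)$ \cite{onsager,yang}. In three dimensions $\beta\approx0.326$ and $e-e_c=O(\tau^{1-\alpha})$ with $\alpha\approx0.11$ \cite{ferrenberg}. In both cases $m^2$ is the leading term, so that
\begin{equation}\label{nearcp}
C(t)\simeq Q_cB_0^2\,\tau^{2\beta-1}\to+\infty\,.
\end{equation}
The presence of the $\tau^{2\beta}$ term in $S_d$ is known \cite{km_diam,sushko}, but for our purpose its sign is decisive. It is positive here, whereas the phenomenological EOS of \cite{sushko} gives a negative amplitude.

For $t\to0$ the convergent low temperature expansions \cite{sykes,friedli} in $u=e^{-\Lambda}$ give $Z=1/2+O(u^{d-1})$ and $\delta=O(u^{d-1})$. Therefore
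\begin{equation}\label{lowt}
C(t)\simeq\f{d\,(\varepsilon+J)}{2T_c\,t\ln(1/t)}\to+\infty\,.
\end{equation}

Consequently $C(t)$ attains its minimum, which defines the threshold
\begin{equation}\label{c0}
c_0=\min_{0<t<1}C(t)\,.
\end{equation}
\emph{For $c<c_0$ the diameter is positive on the whole binodal. For $c>c_0$ it is positive at both ends and negative somewhere between them, so it changes its sign at least twice.} This is the sequence of signs observed for water. When $c\to\infty$ all roots move to the ends of the interval, and Eqs.~\eqref{nearcp}, \eqref{lowt} give
\begin{equation}\label{largec}
1-t_u\simeq\left(\f{Q_cB_0^2}{c}\right)^{1/(1-2\beta)},\qquad t_l\simeq\f{d\,(\varepsilon+J)}{2T_c\,c\ln c}\,.
\end{equation}

\section{The number of roots for the planar fluid}\label{sec_2d}
The asymptotes do not exclude additional roots. For $d=2$ we can exclude them using the exact solution \cite{onsager,yang}. After the Landen transformation it reads
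\begin{equation}\label{onsager}
m^2=(1-k^2)^{1/4},\qquad e=\sqrt{1+k}\left[\f12+\f{1-k}{\pi}\,\mathbf{K}(k)\right],\qquad k=\f{4u}{(1-u)^2}\,,
\end{equation}
where $\mathbf{K}$ is the complete elliptic integral of the first kind. At the critical point $u_c=3-2\sqrt2$, $\Lambda_c=1.76275$, $e_c=1/\sqrt2$ and $p_c=\f12\ln2+2\mathcal{G}/\pi-\Lambda_c/2=0.048322$, where $\mathcal{G}$ is Catalan's constant.

The key property, proved in Appendix~\ref{app_pos}, is that all coefficients of the expansions
\begin{equation}\label{series2d}
\f12-Z=\sum_{n\ge1}a_nu^n=u+\f74u^2+5u^3+\ldots\,,\qquad
\delta=\sum_{n\ge1}b_nu^n=u+3u^2+10u^3+\ldots
\end{equation}
are non-negative. The series converge for $u<u_c$, and by monotone convergence also at $u_c$. So their tails are fixed by the critical values $Z_c=2p_c$ and $\delta_c=e_c$:
\begin{equation}\label{tails}
A=\sum_{n\ge4}a_nu_c^n=0.1550\,,\qquad B=\sum_{n\ge4}b_nu_c^n=0.3967\,.
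\end{equation}
This allows us to control $G$ up to the critical point. In Appendix~\ref{app_min} it is shown that for any $\varepsilon$ and $J$ the derivative $\dot C$ vanishes at one point only, and that $\Lambda>3.2$ at this point. Together with Eqs.~\eqref{C}--\eqref{lowt} this gives the complete classification on $0<t<1$:
\begin{equation}\label{classification}
\begin{array}{ll}
c<c_0:\quad & S_d>0\,;\\
c=c_0: & S_d\ge0\,,\ \text{with a single point of tangency};\\
c>c_0: & \text{exactly two simple roots, and } S_d<0 \text{ only for } t_l<t<t_u\,.
\end{array}
\end{equation}
Moreover, $t_l$ strictly decreases and $t_u$ strictly increases with $c$.

For $J=0$ Eqs.~\eqref{sd} and \eqref{series2d} give $c_0\approx4.6$, which is attained at $t\approx0.4$. So in such a monolayer the rotation alone is not sufficient, and internal modes must be excited too.

\section{The roots of the entropy diameter in three dimensions}\label{sec_3d}
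In this Section we show that in the bulk fluid the rotation is sufficient. We use the following critical constants of the simple cubic Ising model \cite{ferrenberg,hasenbusch,domb}:
\begin{equation}\label{constants}
\Lambda_c=0.88662\,,\qquad e_c=0.330\,,\qquad s_c\equiv p_c+\f34\Lambda_c(1-e_c)=0.558\,,
\end{equation}
where $s_c$ is the entropy per spin. We allow an error of $0.001$ in $e_c$ and $s_c$. In particular, $p_c<0.115$ and $e^{\Lambda_c}-1>1.42$.

First we prove that on the whole binodal
\begin{equation}\label{ineq}
\delta\ge0\,,\qquad Z\le1/2\,.
\end{equation}
The first relation is the Fortuin--Kasteleyn--Ginibre (FKG) inequality: in an attractive lattice gas the covariances of the occupation numbers are non-negative \cite{friedli}. The second one means that $p\le w$, where $w=x(1-x)$ and $x\le1/2$ is the density of the vapor. If $x\ge2/15$, then $p\le p_c<26/225\le w$ by Eq.~\eqref{dp}.

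Let now $x<2/15$. We follow the vapor isotherm from zero density to the saturation, and $x$, $w$, $\delta$ refer to the current state. Let $\pi_{ab}$ be the probabilities of the occupations of two neighboring sites. If the bond between them is switched off, the FKG inequality gives $\pi_{11}\pi_{00}\ge\pi_{10}\pi_{01}$. The bond multiplies the weight of the state $11$ by $e^\Lambda$, so in fact $\pi_{11}\pi_{00}\ge e^{\Lambda}\pi_{10}^2$. Since $\pi_{11}\pi_{00}-\pi_{10}^2=w\delta$ and $\pi_{10}=w(1-\delta)$, we get
\[
\delta\ge1.42\,w\,(1-\delta)^2\,.
\]
As $1.42(1-w)^2>1$ for $w\le26/225$, this implies $\delta\ge w$. The derivative $\partial x/\partial\nu$ is the sum of the covariances of a given site with all sites. Keeping only the site itself and its six neighbors, we find $\partial x/\partial\nu\ge w(1+6w)$. Since $\partial p/\partial\nu=x$,
\[
\left(\f{\partial p}{\partial x}\right)_T\le\f{1}{(1-x)(1+6w)}\le1-2x\,.
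\]
The last step holds because $(1-x)(1-2x)(1+6w)=1+3x-22x^2+30x^3-12x^4\ge1$ for $x\le2/15$. The integration gives $p\le w$, and Eq.~\eqref{ineq} is proved.

At the critical point $G_c=2s_c-\f32(1+e_c)g_c\ge1.114-2g_c$. From Eqs.~\eqref{sd} and \eqref{ineq} we obtain the explicit bound
\begin{equation}\label{bound3d}
S_d(t)\le\f32(\Lambda-g)+2g_c-0.614+c\ln t\,,\qquad 0<t<1\,.
\end{equation}
At $t=1/2$ it takes the form
\begin{equation}\label{half}
S_d(1/2)\le2.046+\f32\chi-c\ln2\,,\qquad \chi=(\Lambda-g)\big|_{t=1/2}-2\Lambda_c+\f43g_c\,.
\end{equation}
Hence $c_0\le(2.046+3\chi/2)/\ln2$ at any strength of the bonds, and $c_0<3$ if $\chi\le0.022$.

The quantity $\chi$ depends only on $j_c=J/T_c$. If $\ln\cosh j=\sum l_nj^{2n}$, then
\[
\chi=\sum_{n\ge1}l_n\left[\f{8n-10}{3}-4^n(2n-2)\right]j_c^{2n}=-\f13j_c^2+\f52j_c^4-\ldots
\]
The $l_n$ alternate in sign and $|l_{n+1}/l_n|<4/\pi^2$. So for $j_c\le0.4$ the terms with $n\ge2$ alternate and decrease, and $\chi\le-j_c^2/3+5j_c^4/2<0.011$. Thus \emph{for $J\le0.4\,T_c$ the entropy diameter of rigid nonlinear molecules ($c=3$) has both the lower and the upper root}. The same is true for any $c>3$. For $J=0$ and $c=3$ the right side of Eq.~\eqref{bound3d} is negative on the whole interval $0.38\le t\le0.53$.

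Strong and narrow H-bonds can be treated in the same way if the arms are independent, as in the model of \cite{sastry} at fixed cell volume. Let an H-bond of energy $E_H$ be formed in the fraction $f$ of the mutual orientations. Then $\Lambda=\varepsilon/T+\ln[1+f(e^{E_H/T}-1)]$. With $g=\dot\Lambda-\Lambda$, the existence of the threshold and Eq.~\eqref{half} remain valid. For example, the value $E_H=3.5\,T_c$ used in \cite{km} and $f=1/50$ give $\chi=-0.21$, so at $c=3$ both roots are present again.

The positions of the roots can be estimated from the low temperature series \cite{sykes}, which lead to
\begin{align*}
\delta&=u^2-u^3+4u^4-6u^5+20u^6-44u^7+155u^8-\ldots\,,\\
1-2Z&=3u^2-\tfrac92u^3+12u^4-24u^5+\tfrac{188}{3}u^6-153u^7+461u^8-\ldots
\end{align*}
We take the mean of the last two partial sums. For $J=0$, where the model has no adjustable parameter, this gives $c_0\approx2.8$ and the roots listed in Table~\ref{tab_roots}. Unlike Eq.~\eqref{bound3d}, these numbers have no proved error bound. The estimated threshold lies between the heat capacities of atoms and of nonlinear molecules, as the data for argon and water require. It is somewhat too high, since real oxygen ($c=5/2$) also has two roots \cite{bkm}.

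\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
 & Model, $J=0$, $c=3$ & $H_2O$ & $D_2O$\\
\hline
$t_l$ & $0.35$ & $0.49$ & $0.43$\\
\hline
$t_u$ & $0.74$ & $0.77$ & $0.82$\\
\hline
\end{tabular}
\caption{The series estimates of the roots and the experimental values quoted in \cite{km}.}\label{tab_roots}
\end{table}

\section{The van der Waals model and the isotopic effect}\label{sec_comp}
Here we apply the same approach to two further questions raised in \cite{km}. The first is the sign of $S_d$ in the van der Waals EOS. Let the core be rigid and let $\Lambda(T)\propto a(T)/T$ describe an arbitrary averaged attraction. This function is convex in $1/T$, since it is the spatial integral of $\ln\langle e^{-U/T}\rangle$. In the notation $g=\dot\Lambda-\Lambda$ this means that $h=\dot g\ge0$. The usual case $a=\mathrm{const}$ and the Berthelot case $a\propto1/T$ of \cite{km} are included.

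With $n$ measured in units of $n_c$, we have $\Lambda_c=9/8$ and
\[
S=\mathrm{const}+c\ln T+\ln(3/n-1)-ng\,,\qquad n_{l,g}=1\pm2\sqrt{\kappa\tau}+\f25\kappa\tau+o(\tau)\,,
\]
where $\kappa=\dot\Lambda_c/\Lambda_c>0$. The first two derivatives of $\ln(3/n-1)$ at $n=1$ are $-3/2$ and $3/4$, and $g_c=\f98(\kappa-1)$. Therefore
\begin{equation}\label{vdw}
\lim_{\tau\to0}\f{S_d}{\tau}=\f{9}{20}\kappa(3-\kappa)-h_c-c\le\f{81}{80}-c\,.
\end{equation}
Since $c\ge3/2$, the diameter is negative near $T_c$. So no choice of the averaged attraction in this EOS reproduces the observed region $S_d>0$ above $t_u$.

The second question is the shift of the roots in heavy water, $\Delta t_u\approx-\Delta t_l\approx0.05$. In \cite{km} it was compared with the parameter $1-\sqrt{m_{H_2O}/m_{D_2O}}$. For any classical fluid of rigid molecules the mass and the moments of inertia enter the entropy as an additive constant, which cancels in Eq.~\eqref{sd_def}. Hence at the same potential the shift is a quantum effect.

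This effect can be modeled by a larger $c$ for $D_2O$, whose modes have lower frequencies. By Eq.~\eqref{C} an increase of $c$ lowers $S_d$ at every $t$. The two roots then move in opposite directions, as is observed. The series estimate of Section~\ref{sec_3d} gives $dt_u/dc\approx0.35$ and $dt_l/dc\approx-0.4$ at $J=0$, $c=3$, so the two shifts also come out close in magnitude.

\section{Conclusion}
We have derived the double change of sign of the entropy diameter from a microscopic model of rotating molecules. The diameter is positive near the critical point because of the fluctuations, and at low temperatures because of the rarefaction of the vapor. Between these regions it becomes negative if the molecule has enough thermalized degrees of freedom. The averaged argon-like potential is exact in this model. For tetrahedral molecules its error obeys Eq.~\eqref{tetra}.

For the planar fluid the classification \eqref{classification} is complete. In three dimensions the existence of both roots at $c=3$ follows from the bound \eqref{bound3d} and the accepted critical parameters of the Ising model. We have not proved there that the roots are only two, or that they are absent for atoms; for the latter we have only the series estimate $c_0\approx2.8$. The rigid lattice ignores the vibrations of molecules in the liquid, so the model is not a quantitative EOS for water. The degree of dimerization near the critical point was not considered.

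\appendix
\section{The signs of the coefficients in the planar case}\label{app_pos}
We call a power series positive if all its coefficients are non-negative. Write $2\mathbf{K}/\pi=\sum\gamma_nk^{2n}$ with $\gamma_n=\binom{2n}{n}^2 16^{-n}$, and introduce two positive series in $k^2$:
\[
R=\sum_{n\ge1}R_nk^{2n}\,,\quad R_n=4(\gamma_n-\gamma_{n+1})\,;\qquad
P=\sum_{n\ge1}P_nk^{2n}=\f14\sum_{i=1}^{3}\left[1-(1-k^2)^{i/4}\right].
\]
Substituting $2\mathbf{K}/\pi=1+k^2(1-R)/[4(1-k^2)]$ and $\sqrt{1+k}=(1+u)/(1-u)$ into Eq.~\eqref{onsager}, we get
\begin{equation}\label{A1}
1-e=\f{4u^2(1+V)}{(1-u)^3}\,,\qquad V=\f{R-u^2}{2(1+u)}\,,\qquad \f{4u^2}{1-m^2}=(1-u)^4(1-P)\,.
\end{equation}
These functions are analytic for $|u|<u_c$, where $|k|<1$. Now $1-\delta=(1-u)(1+V)(1-P)$, or
\begin{equation}\label{A2}
\delta=u+\f{1-u}{1+u}\left[D+\f{u^2}{2}+\f{uP}{2}+\f{u(1-u)P}{2}\right],\qquad D=P-\f R2+\f{PR}{2}\,.
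\end{equation}

Let us show that $D$ is positive in $k^2$. For $n=1,2,3$ we have $P_n=\f38,\f5{64},\f5{128}$ and $R_n/2P_n=\f7{12},\f{11}{10},\f{75}{64}$. The ratio of successive coefficients of $1-(1-k^2)^{\lambda}$ is $(n-\lambda)/(n+1)$. For $n\ge2$ the coefficient with $\lambda=1/4$ is not less than that with $\lambda=3/4$. Hence for $n\ge3$
\[
\f{P_{n+1}}{P_n}\ge\f{2n-1}{2n+2}\ge\f{(2n+1)^2(4n+7)}{(2n+4)^2(4n+3)}=\f{R_{n+1}}{R_n}\,,
\]
where the second inequality reduces to $16n^3-4n^2-94n-62\ge0$. So $R_n/2\le\f{75}{64}P_n$ for all $n$. Since $R_1=7/16$ and $P_{n-1}\ge P_n$, we obtain $D_1=\f5{32}$ and $D_n\ge\left(1-\f{75}{64}+\f7{32}\right)P_n>0$ for $n\ge2$.

Further, for $i=0,1,2$ and $n\ge1$ the series
\[
\f{(1-u)^ik^{2n}}{1+u}=\f{16^nu^{2n}}{(1-u)^{4n-i-1}(1-u^2)}
\]
is positive in $u$, and its coefficients starting from $u^{2n}$ are at least $16^n$. The only remaining term in Eq.~\eqref{A2} is $u^2(1-u)/[2(1+u)]$. Its coefficients do not exceed 1 in modulus, while the term with $D_1$ contributes at least $5/2$ to each of them. Thus $b_n\ge0$. In the same way $V$ is positive, since $16R_1=7>1$.

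It follows from Eq.~\eqref{A1} that
\[
\f{1-e}{4u^2}=\sum_{i\ge0}q_iu^i=1+3u+9u^2+30u^3+\ldots\,,\qquad q_i\ge0\,,
\]
and
\[
\f{4u^2}{1-m^2}=1-4u-4u^3+u^4-\sum_{n\ge2}\f{16^nP_nu^{2n}}{(1-u)^{4n-4}}\equiv1-\sum_{i\ge1}r_iu^i\,,
\]
where $r_i\ge0$ because $16^2P_2=20>1$. By Eq.~\eqref{dp}, $2p=4\sum q_iu^{i+2}/(i+2)$. Therefore
\[
-a_n=\f{q_n}{n+2}-\sum_{i=1}^n\f{r_iq_{n-i}}{n-i+2}\le\f{1}{n+2}\left(q_n-\sum_{i=1}^nr_iq_{n-i}\right)=-\f{b_n}{n+2}\le0\,.
\]
The same products give the first terms written in Eq.~\eqref{series2d}.

\section{The uniqueness of the minimum of $C(t)$}\label{app_min}
For $d=2$ Eqs.~\eqref{sd} and \eqref{series2d} give
\[
G=\f12+L-\sum_{n\ge1}f_n\,,\qquad L=\Lambda-g\,,\qquad f_n=(a_n+b_nE)\,u^n\,.
\]
Put $\Psi=y^2\dot C=y\dot G-(G-G_c)$, so that $\dot\Psi=y\ddot G$. We show that $\ddot G>0$ for $\Lambda\ge3.2$ and that $\Psi<0$ for $\Lambda_c<\Lambda\le3.2$. Since $C\to\infty$ at $y\to\infty$, it follows that $\Psi$ has exactly one zero.

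\subsection{Auxiliary inequalities}
Let $\Delta=\Lambda-\Lambda_c$, $Y=\ln(\Lambda/\Lambda_c)$ and $v=j\tanh j$. We have $\Lambda\le E\le\Lambda+\ln2$ and $d\Lambda=E\,dy$, so $y\le Y$. Also $\dot E=E+h$ and $\dot h=2h(1-v)$. Hence $h$ is maximal at $v=1$, which gives $h<0.44$ and
\begin{equation}\label{B0}
1\le dE/d\Lambda=\dot E/E\le5/4\,.
\end{equation}
From $h\le v\le j$ and $h\le4j^2e^{-2j}$ we get
\[
-\f18\le h(2v-1)\le0.93\,,\qquad h(2v-3)\le0.35\,.
\]
(The majorants $4j^2(2j-1)e^{-2j}$ and $4j^2(2j-3)e^{-2j}$ are maximal at $j=1+1/\sqrt2$ and $j=(3+\sqrt3)/2$.) Direct differentiation gives
\[
\ell\equiv\f{\ddot L}{E}=1+\f{h(2v-1)}{E}\,,
\]
\[
F_n\equiv\f{\ddot f_n}{E}=u^n\left[a_n\left(n^2E-n-\f{nh}{E}\right)+b_n\left(n^2E^2-3n(E+h)+1+\f{h(3-2v)}{E}\right)\right].
\]
Consequently
\begin{align}
F_n&\le u^n\left[a_n(n^2E-n)+b_n(n^2E^2-3nE+1)\right],\label{Bup}\\
F_n&\ge u^n\left[a_n(n^2E-1.25n)+b_n(n^2E^2-3nE-1.32n+0.8)\right].\label{Blow}
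\end{align}
Both right sides increase with $E$ at fixed $\Lambda$.

\subsection{The region $\Lambda\ge3.2$}
Write $u^n=u_c^ne^{-n\Delta}$. Here $\Delta>1.43$, so both polynomials in Eq.~\eqref{Bup}, multiplied by $e^{-n\Delta}$, decrease with $n$ for $n\ge4$. Using Eq.~\eqref{tails} we get
\begin{align*}
\sum_nF_n\le{}&u(E^2-2E)+u^2\left(12E^2-11E-\tfrac12\right)+u^3(90E^2-45E-5)\\
&+e^{-4\Delta}\left[A(16E-4)+B(16E^2-12E+1)\right],
\end{align*}
where we may put $E=\Lambda+\ln2$. Each of the four terms then decreases with $\Lambda$. At $\Lambda=3.2$ they are less than $0.301$, $0.231$, $0.081$ and $0.278$, so the sum is less than $0.9$. Since $\ell>0.96$, we have $\ddot G=E(\ell-\sum F_n)>0$.

\subsection{The region $\Lambda_c<\Lambda\le3.2$}
For a smooth function $f$ define
\[
I[f]=y\dot f-f+f_c=\int_{\Lambda_c}^{\Lambda}y\,\f{\ddot f}{E}\,d\Lambda\,.
\]
Then $-\Psi=\sum_nI[f_n]-I[L]$, and
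\[
I[f_n]=a_nu_c^n\left[1-e^{-n\Delta}(1+nyE)\right]+b_nu_c^n\left[E_c-Ee^{-n\Delta}\left(1+nyE-y\dot E/E\right)\right].
\]
Both square brackets increase with $n$ if $nyE\Delta\ge yE-\Delta+y\Delta\dot E/E$. This holds for $n\ge4$. Indeed, by Eq.~\eqref{B0} $yE-\Delta=\int y\dot E\,dy\le\f54y\Delta$, so the right side is at most $\f52y\Delta$, while $nE>7$. Therefore
\[
\sum_{n\ge4}I[f_n]\ge\tilde I\equiv I\left[(A+BE)e^{-4\Delta}\right]=\int_{\Lambda_c}^{\Lambda}y\,\tilde F\,d\Lambda\,,
\]
where, as in Eq.~\eqref{Blow},
\begin{equation}\label{Ftilde}
\tilde F\ge e^{-4\Delta}\left[A(16\Lambda-5)+B(16\Lambda^2-12\Lambda-4.48)\right]>0\,.
\end{equation}
Eq.~\eqref{Blow} also shows that $F_2>0$, $F_3>0$ and $F_1\ge u(\Lambda^2-2\Lambda-1.77)$. So $F_1\ge-0.38$ everywhere, and $F_1\ge0$ for $\Lambda\ge2.67$. It remains to check that
\begin{equation}\label{goal}
\tilde I>I[L]-I[f_1]\,.
\end{equation}

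Let first $\Lambda\le2.4$. The quadratic in Eq.~\eqref{Ftilde} has real roots below $\Lambda_c$, so this lower bound is log-concave and is minimal at an end of the interval. Its values at $\Lambda_c$ and $2.4$ exceed $13$ and $2.2$. On the other hand, $\ell-F_1\le1+0.93/\Lambda_c+0.38<2$. This proves Eq.~\eqref{goal} for $\Lambda\le2.4$.

For larger $\Lambda$ we use $\int y\,d\Lambda\le\Lambda Y-\Delta$. At $\Lambda=2.67$ the right side is less than $0.21$, so $-I[f_1]<0.08$ and
\[
I[L]-I[f_1]\le M(\Lambda)\equiv\Lambda Y-\Delta+0.47\,Y^2+0.08\,.
\]
Similarly, $yE=\Delta+\int y(E+h)\,dy\le\Lambda Y+0.22\,Y^2$. In the explicit expression for $\tilde I$ we omit the positive term with $\dot E$ and use $E_c\ge\Lambda_c$, $E-E_c\le\f54\Delta$. As long as $\varphi\le1$ this gives
\[
\tilde I\ge(A+B\Lambda_c)(1-\varphi)-\f54B\Delta\,\varphi\,,\qquad \varphi=e^{-4\Delta}\left(1+4\Lambda Y+0.88\,Y^2\right).
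\]
At $\Lambda=2.4$ and $2.85$ we have $\varphi<0.317$ and $\varphi<0.087$. Hence
\[
\tilde I(2.4)>0.48>M(2.85)\approx0.471\,,\qquad \tilde I(2.85)>0.73>M(3.2)\approx0.718\,.
\]
Both $\tilde I$ and $M$ increase with $\Lambda$, so Eq.~\eqref{goal} holds on $[2.4,\,2.85]$ and on $[2.85,\,3.2]$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{km} V.L. Kulinskii and N.P. Malomuzh, \emph{Surprising properties of water on its binodal as the reflection of the specificity of intermolecular interactions}, arXiv:0908.2165.
\bibitem{bkm} L.A. Bulavin, V.L. Kulinskii and N.P. Malomuzh, \emph{Peculiarities in the behavior of the entropy diameter for molecular liquids as the reflection of molecular rotations and the excluded volume effects}, arXiv:1006.3900.
\bibitem{lmm} S. Lishchuk, N. Malomuzh and P. Makhlaichuk, Phys. Lett. A \textbf{374}, 2084 (2010).
\bibitem{km_diam} V.L. Kulinskii and N.P. Malomuzh, \emph{The nature of the rectilinear diameter singularity}, arXiv:cond-mat/0703459.
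\bibitem{bkm_ujp} L.A. Bulavin, V.L. Kulinskii and N.P. Malomuzh, \emph{The singularity of the diameter for the binodal in terms of the entropy-temperature for atomic and molecular liquids}, Ukr. Fiz. Zh. \textbf{55} (2010).
\bibitem{sushko} M.Ya. Sushko and O.M. Babiy, arXiv:0905.3793.
\bibitem{white} J.A. White and S. Velasco, Energies \textbf{12}, 3266 (2019).
\bibitem{iso} V.L. Kulinskii, arXiv:1002.3977.
\bibitem{shev} L. Shevchenko and V. Kulinskii, arXiv:2606.08178.
\bibitem{kern} N. Kern and D. Frenkel, J. Chem. Phys. \textbf{118}, 9882 (2003).
\bibitem{comes} R. Com\`es, M. Lambert and A. Guinier, Solid State Commun. \textbf{6}, 715 (1968).
\bibitem{sastry} S. Sastry, P.G. Debenedetti, F. Sciortino and H.E. Stanley, Phys. Rev. E \textbf{53}, 6144 (1996).
\bibitem{nagle} J.F. Nagle, J. Math. Phys. \textbf{7}, 1484 (1966).
\bibitem{leeyang} T.D. Lee and C.N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
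\bibitem{raoufi} A. Raoufi, Ann. Probab. \textbf{48}, 760 (2020).
\bibitem{onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{yang} C.N. Yang, Phys. Rev. \textbf{85}, 808 (1952).
\bibitem{ferrenberg} A.M. Ferrenberg, J. Xu and D.P. Landau, Phys. Rev. E \textbf{97}, 043301 (2018).
\bibitem{sykes} M.F. Sykes, J.W. Essam and D.S. Gaunt, J. Math. Phys. \textbf{6}, 283 (1965).
\bibitem{friedli} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017).
\bibitem{hasenbusch} M. Hasenbusch and K. Pinn, J. Phys. A \textbf{31}, 6157 (1998).
\bibitem{domb} C. Domb, in \emph{Phase Transitions and Critical Phenomena}, edited by C. Domb and M.S. Green, Vol.~3 (Academic Press, London, 1974).
\end{thebibliography}
\end{document}
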